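\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{thm-restate}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}

\title{Moments of sensitivity and degree on Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every real $p\geq 1$ we show that the $p$-th moment of the local sensitivity of a Boolean function is at most $(Cp)^p$ times the $p$-th moment of its Fourier degree, where $C$ is an absolute constant. This answers a question of Gopalan, Servedio, Tal, and Wigderson, who asked for the converse of their Robust Sensitivity Conjecture. A factor $p^{\Omega(p)}$ is necessary. More generally, on every Hamming graph the two distributions give comparable expectations to each convex function that satisfies a doubling condition, with constants that depend on neither the dimension nor the alphabet.
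\end{abstract}

\maketitle

\section{Introduction}

In 1994, Nisan and Szegedy~\cite{NS94} proved that the sensitivity and the degree of a Boolean function $f$ satisfy $s(f)\leq 2\deg(f)^2$. Twenty-five years later Huang~\cite{H19} supplied a bound in the opposite direction, $s(f)\geq\sqrt{\deg(f)}$. Both theorems compare two maxima: the largest number of sensitive coordinates at a point, and the largest size of a set in the Fourier support.

Gopalan, Servedio, Tal, and Wigderson~\cite{GSTW16} proposed to compare the two distributions behind these maxima. For $f\colon\{0,1\}^n\to\{\pm1\}$, let $\bs$ be the local sensitivity of $f$ at a uniformly random point, and let $\bd$ be the size of a set $T\subseteq[n]$ drawn with probability $\hat f(T)^2$. Then $\E\bs=\E\bd$ and $\E\bs^2=\E\bd^2$, while the higher moments differ in general. Their Robust Sensitivity Conjecture states that $\E\bd^k\leq a_k\,\E\bs^k$, with $a_k$ independent of $n$ and $f$. In the same work~\cite[Section~1.1]{GSTW16} they asked whether the converse holds too: is there, for every $k$, a constant $a'_k$ such that all Boolean functions satisfy
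\[
\E\bs^k\leq a'_k\,\E\bd^k\ ?
\]

The first of these two problems was solved by Lovett, Tal, and Zhang~\cite{LTZ18}, with $a_k=k^{O(k)}$. Further bounds in the same direction are known in terms of the maximum of $\bs$ (Gopalan et al.,~\cite{GSTW16}) and of its fractional moments (Eldan, Kindler, Lifshitz, and Minzer,~\cite{EKLM22}). The converse is to the theorem of Nisan and Szegedy what the conjecture is to Huang's theorem. To our knowledge it has remained open for every $k\geq3$.

We answer the question on all Hamming graphs. For $n\geq1$ and $m\geq2$, view $H(n,m)$ as the Cayley graph of $\ZZ_m^n$ generated by the set $\Gamma$ of vectors with exactly one nonzero entry. Let $f\colon\ZZ_m^n\to\{\pm1\}$. A neighbor $y$ of $x$ is \emph{sensitive} if $f(y)\neq f(x)$, and $s_x(f)$ denotes the number of sensitive neighbors of $x$. We set
\[
\sigma(x)=\frac{2}{m}\,s_x(f),
\]
and let $\bs$ be the value of $\sigma$ at a uniformly random vertex. Next, expand $f=\sum_{a\in\ZZ_m^n}\hat f(a)\chi_a$ in the characters $\chi_a(x)=e^{2\pi i\langle a,x\rangle/m}$. We let $\bd$ be the number $|a|$ of nonzero entries of a vector $a$ drawn with probability $|\hat f(a)|^2$. For $m=2$ these are the two random variables above.

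Denote by $S(k)$ the largest sensitivity of a Boolean function of degree at most $k$, on a Boolean cube of any dimension. By parity and by~\cite{NS94} we have $k\leq S(k)\leq 2k^2$. Thus the case $m=2$ of our first result gives $a'_k\leq(2Ck)^k$.

\begin{restatable}[\sf Converse robust sensitivity]{thm}{converse}\label{thm:converse}
There is an absolute constant $C$ with the following property. Let $p\geq1$ be real and $k=\lceil p\rceil$. Then for all $n\geq 1$, $m\geq2$ and $f\colon\ZZ_m^n\to\{\pm1\}$,
\[
\E\bs^p\leq\left(\frac{C\,S(k)}{k}\right)^{k}\E\bd^p .
\]
\end{restatable}

Proposition~\ref{prop:tight} shows that the best constant is $p^{\Theta(p)}$, and that no constant works when $0<p<1$. We deduce Theorem~\ref{thm:converse} from an inequality between the tails of $\bs$ and $\bd$ that holds at every scale. The same inequality, with another constant, holds with $\bs$ and $\bd$ exchanged. This leads to the following:

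\begin{restatable}[\sf Convex functions]{thm}{convexfunctions}\label{thm:convex}
For every integer $k\geq 1$ there is a constant $C_k$ with the following property. Let $\Phi\colon[0,\infty)\to[0,\infty)$ be convex, with $\Phi(0)=0$ and $\Phi(2u)\leq2^k\Phi(u)$ for all $u$. Then for all $n\geq1$, $m\geq2$ and $f\colon\ZZ_m^n\to\{\pm1\}$,
\[
C_k^{-1}\,\E\Phi(\bd)\leq\E\Phi(\bs)\leq C_k\,\E\Phi(\bd).
\]
\end{restatable}

For $m=2$ and $\Phi(u)=u^k$, the left inequality is the theorem of~\cite{LTZ18}, where the constant is better than ours. The doubling condition is necessary for large $u$, again by Proposition~\ref{prop:tight}.

Our starting point is the proof of the $m$-ary Sensitivity Conjecture by Asensio, Filmus, Garc\'ia-Marco, and Knauer~\cite{AFGK25}. They find inside $H(n,m)$ a Boolean cube on which the degree of $f$ is still visible, and apply Huang's theorem to that cube as a black box. We do the same with a random cube whose edges are long random steps. The length of the steps selects the scale at which $\bs$ and $\bd$ are compared, while the dimension of the cube depends only on $k$. These cubes are introduced in Section~\ref{sec:cubes}. The black box is the theorem of Nisan and Szegedy in Section~\ref{sec:converse}, and Huang's theorem in Section~\ref{sec:forward}. The main obstacle to the converse is that a vertex with many sensitive neighbors need not be sensitive to long steps. We get around it by charging such a vertex to those of its neighbors that are. Section~\ref{sec:last} collects the questions that remain.

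\section{Random Boolean cubes in the Hamming graph}\label{sec:cubes}

From now on we fix $f\colon\ZZ_m^n\to\{\pm1\}$. We give each element of $\Gamma$, and hence each neighbor of a vertex, the \emph{weight} $\frac2m$. So $\sigma(x)$ is the total weight of the sensitive neighbors of $x$. Summing one coordinate at a time, we get
\begin{equation}\label{eq:eigen}
\frac2m\sum_{g\in\Gamma}\bigl(1-\chi_a(g)\bigr)=2|a|,
\qquad\text{and so}\qquad
\frac2m\sum_{g\in\Gamma}|\chi_a(g)-1|^2=4|a|.
\end{equation}

\begin{defi}[Steps]
For $\tau>0$, a \emph{step of length $\tau$} is the random vector $Y_\tau=\sum_{g\in\Gamma}N_g\,g$, where the $N_g$ are independent Poisson variables of mean $\frac{2\tau}{m}$. For a vertex $x$ we write
\[
\nu_\tau(x)=\Pr[f(x+Y_\tau)\neq f(x)].
\]
\end{defi}

Thus $x+Y_\tau$ is the position at time $\tau$ of the random walk from $x$ that jumps to each neighbor at rate $\frac2m$. Since $\Gamma=-\Gamma$, the vectors $Y_\tau$ and $-Y_\tau$ have the same distribution. We identify the points of $\{0,1\}^K$ with the subsets of $[K]$.

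\begin{defi}[Random cubes]
Let $x\in\ZZ_m^n$ be uniform and let $y_1,\dots,y_K$ be steps of length $\tau$, all independent. The \emph{random $(K,\tau)$-cube} consists of the vertices $x_z=x+\sum_{j\in z}y_j$ for $z\subseteq[K]$, which need not be distinct. The \emph{restriction} of $f$ to it is the Boolean function $F\colon\{0,1\}^K\to\{\pm1\}$ given by $F(z)=f(x_z)$.
\end{defi}

We will use repeatedly that, for each fixed $z$, the vertex $x_z$ is uniform and independent of $(y_1,\dots,y_K)$. For a function $h$ on $\ZZ_m^n$ write $\Delta_yh(x)=h(x+y)-h(x)$. Iterated differences along random directions are the usual tool of low-degree testing, see for instance~\cite{AKKLR05}. Here they measure the distribution of $\bd$.

\begin{lem}\label{lem:diff}
Let $j\geq0$, let $x,y_1,\dots,y_j$ be as in the previous definition, and put $w_\tau(d)=2(1-e^{-2\tau d})$. Then
\begin{align}
\E\,|\Delta_{y_1}\cdots\Delta_{y_j}f(x)|^2&=\E\bigl[w_\tau(\bd)^j\bigr],\label{eq:diff1}\\
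\frac2m\sum_{g\in\Gamma}\E\,|\Delta_g\Delta_{y_1}\cdots\Delta_{y_j}f(x)|^2&=4\,\E\bigl[\bd\,w_\tau(\bd)^j\bigr].\label{eq:diff2}
\end{align}
In particular, $\E\bs=\E\bd$.
\end{lem}
\begin{proof}
By~\eqref{eq:eigen} we have $\E\chi_a(Y_\tau)=\prod_{g\in\Gamma}\exp\bigl(\frac{2\tau}{m}(\chi_a(g)-1)\bigr)=e^{-2\tau|a|}$. Hence $\E|\chi_a(Y_\tau)-1|^2=w_\tau(|a|)$. The operator $\Delta_y$ multiplies $\hat f(a)$ by $\chi_a(y)-1$, so both identities follow from Parseval's identity, the independence of the steps, and~\eqref{eq:eigen}. For $j=0$, the left-hand side of~\eqref{eq:diff2} is $4\,\E\bs$.
\end{proof}

The next lemma isolates the form in which we will compare tails.

\begin{lem}\label{lem:integrate}
Let $k\geq1$ and $A\geq1$. Let $X,Z$ be bounded nonnegative random variables with $\E X=\E Z$ and
\[
\E\bigl[X\,\one_{X\geq t}\bigr]\leq A\,\E\bigl[Z\min(1,Z/t)^k\bigr]\qquad\text{for all }t>0.
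\]
Then $\E\Phi(X)\leq(1+2^k)A\,\E\Phi(Z)$ for every $\Phi$ as in Theorem~\ref{thm:convex}.
\end{lem}
\begin{proof}
The function $\phi(u)=\Phi(u)/u$ is continuous and nondecreasing on $(0,\infty)$, and $\phi(2u)\leq2^{k-1}\phi(u)$. Let $\phi_0\geq0$ be its limit at $0$. Then
\[
\E\Phi(X)=\phi_0\,\E X+\int_0^\infty\E\bigl[X\,\one_{X\geq t}\bigr]\,d\phi(t)
\leq A\,\E\left[Z\left(\phi_0+\int_0^\infty\min(1,Z/t)^k\,d\phi(t)\right)\right].
\]
For $Z>0$, split the last integral at $Z,2Z,4Z,\dots$ to see that the inner parenthesis is at most
\[
\phi(Z)+\sum_{j\geq0}2^{-jk}\phi(2^{j+1}Z)\leq\phi(Z)\Bigl(1+\sum_{j\geq0}2^{k-1-j}\Bigr)=(1+2^k)\,\phi(Z).\qedhere
\]
\end{proof}

\section{Upper bounding sensitivity by degree}\label{sec:converse}

We begin on the Boolean cube. For $F\colon\{0,1\}^K\to\{\pm1\}$ and disjoint sets $T,z\subseteq[K]$, let
\[
D_TF(z)=\sum_{U\subseteq T}(-1)^{|T\setminus U|}F(z\cup U).
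\]
The numbers $D_TF(\emptyset)$ are the coefficients of the multilinear polynomial representing $F$, and M\"obius inversion gives
\begin{equation}\label{eq:mobius}
D_TF(z)=\sum_{V\subseteq z}D_{T\cup V}F(\emptyset).
\end{equation}
For nonempty $T$ and any $z$, write $z_{<T}=\{j\in z: j<\min T\}$.

A function of sensitivity larger than $S(k)$ has a nonzero difference of order $k+1$. The following supersaturated version of this fact loses only a factor $4^k$, whatever the dimension. Asking whether a truncation of $F$ is again Boolean is familiar from structure theorems for functions close to low degree, see~\cite{KK20}.

\begin{lem}\label{lem:cube}
Let $k\geq1$ and let $F\colon\{0,1\}^K\to\{\pm1\}$ satisfy $s_\emptyset(F)>S(k)$. Then at least a $4^{-k}$-fraction of the sets $z\subseteq[K]$ have a subset $T\subseteq z$ with $|T|=k+1$ and $D_TF(z_{<T})\neq0$.
\end{lem}
\begin{proof}
Consider the truncation $P(z)=\sum_{U\subseteq z,\,|U|\leq k}D_UF(\emptyset)$. It has degree at most $k$, and it agrees with $F$ at $\emptyset$ and at all singletons. By the definition of $S(k)$, it cannot take all its values in $\{\pm1\}$. So $P^2-1$ is a nonzero function of degree at most $2k$. Such a function is nonzero on at least a $2^{-2k}$-fraction of the cube: pick a monomial of maximum degree, and note that it survives every assignment to the variables outside it. Hence $F(z)\neq P(z)$ for at least a $4^{-k}$-fraction of the sets $z$.

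Now group the sets $U\subseteq z$ with $|U|>k$ according to the set $T$ of their $k+1$ largest elements. By~\eqref{eq:mobius},
\[
F(z)-P(z)=\sum_{\substack{T\subseteq z\\|T|=k+1}}\ \sum_{V\subseteq z_{<T}}D_{T\cup V}F(\emptyset)=\sum_{\substack{T\subseteq z\\|T|=k+1}}D_TF(z_{<T}).
\]
If the left-hand side is nonzero, then so is one of the terms on the right.
\end{proof}

For $t>0$, call a vertex \emph{$t$-unstable} if it belongs to
\[
B_t=\left\{x\in\ZZ_m^n:\ \nu_{1/(4t)}(x)\geq\tfrac1{64}\right\}.
\]
Applying Lemma~\ref{lem:cube} to a random cube, we bound the number of these vertices. As in~\cite[Section~3]{GSTW16}, integrality is what turns a second moment into a probability.

\begin{lem}\label{lem:unstable}
For all integers $k\geq1$ and all $t>0$,
\[
\frac{|B_t|}{m^n}\leq\left(\frac{6000\,S(k)}{k}\right)^{k+1}\E\bigl[\min(1,\bd/t)^{k+1}\bigr].
\]
\end{lem}
\begin{proof}
Let $K=512\,S(k)$ and $\tau=\frac1{4t}$, and let $F$ be the restriction of $f$ to the random $(K,\tau)$-cube. Given $x$, the number $s_\emptyset(F)$ is binomial with parameters $K$ and $\nu_\tau(x)$. If $x\in B_t$, then its mean $\mu$ is at least $8S(k)\geq8$. By Chebyshev's inequality it then exceeds $\mu/2$ with probability at least $1-4/\mu\geq\frac12$. Therefore
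\[
\frac{|B_t|}{m^n}\leq2\Pr[s_\emptyset(F)>S(k)].
\]

Fix $T\subseteq z\subseteq[K]$ with $|T|=k+1$. The integer $D_TF(z_{<T})$ is the value of $\bigl(\prod_{j\in T}\Delta_{y_j}\bigr)f$ at the vertex $x_{z_{<T}}$, which is uniform and independent of the steps. Since $w_\tau(d)\leq\min(2,4\tau d)\leq2\min(1,d/t)$, identity~\eqref{eq:diff1} gives
\[
\Pr[D_TF(z_{<T})\neq0]\leq2^{k+1}\,\E\bigl[\min(1,\bd/t)^{k+1}\bigr].
\]
A uniformly random $z$ has on average $2^{-(k+1)}\binom K{k+1}$ subsets of size $k+1$. So Lemma~\ref{lem:cube} and a union bound yield
\[
4^{-k}\Pr[s_\emptyset(F)>S(k)]\leq\binom K{k+1}\,\E\bigl[\min(1,\bd/t)^{k+1}\bigr].
\]
It remains to note that $2\cdot4^k\binom K{k+1}\leq(4eK/k)^{k+1}$ and $4e\cdot512<6000$.
\end{proof}

We now pass from unstable vertices to sensitive ones. A vertex with $\sigma(x)$ close to $t$ can fail to be $t$-unstable, but only if most of its sensitive neighbors are $t$-unstable.

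\begin{lem}\label{lem:local}
If $x\notin B_t$ and $\sigma(x)<2t$, then the sensitive neighbors of $x$ outside $B_t$ have total weight less than $t/8$.
\end{lem}
\begin{proof}
Let $\tau=\frac1{4t}$, let $\Gamma'$ be the set of $g\in\Gamma$ with $f(x+g)\neq f(x)$ and $x+g\notin B_t$, and put $\lambda=\frac{2\tau}m|\Gamma'|$. Suppose that the statement fails. Then $\frac1{32}\leq\lambda\leq\frac12$.

Let $Y'=\sum_{g\in\Gamma\setminus\Gamma'}N_g\,g$. The event that $N_g=0$ for all $g\in\Gamma'$ has probability $e^{-\lambda}$, is independent of $Y'$, and implies $Y_\tau=Y'$. Hence every $g\in\Gamma'$ satisfies
\[
e^{-\lambda}\Pr[f(x+g+Y')\neq f(x+g)]\leq\nu_\tau(x+g)<\tfrac1{64}.
\]
For $g\in\Gamma'$, consider now the event that $N_g=1$ and $N_h=0$ for all $h\in\Gamma'\setminus\{g\}$. It has probability $\frac{2\tau}me^{-\lambda}$, is independent of $Y'$, and implies $Y_\tau=g+Y'$. These events are disjoint, and $f(x+g)\neq f(x)$, so
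\[
\nu_\tau(x)\geq\sum_{g\in\Gamma'}\frac{2\tau}m\,e^{-\lambda}\Pr[f(x+g+Y')=f(x+g)]
\geq\lambda\left(e^{-\lambda}-\tfrac1{64}\right)\geq\tfrac1{32}\left(e^{-1/2}-\tfrac1{64}\right)>\tfrac1{64}.
\]
This contradicts $x\notin B_t$.
\end{proof}

A single unstable vertex of very large sensitivity could be charged by many of its neighbors. To avoid this we only charge downwards. Let $\ell(x)$ be the total weight of the sensitive neighbors $y$ of $x$ with $\sigma(y)\leq\sigma(x)$, and call $x$ a \emph{peak} if $\ell(x)\geq\sigma(x)/4$. Peaks carry a constant share of every tail.

\begin{lem}\label{lem:peaks}
Let $t>0$, let $U=\{x:\sigma(x)\geq t\}$, and let $R$ be the set of peaks. Then
\begin{enumerate}
\item $\sum_{x\in U}\sigma(x)\leq4\sum_{x\in U\cap R}\sigma(x)$, and
\item the set $R_t=\{x\in R:t\leq\sigma(x)<2t\}$ has at most $17\,|B_t|$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
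Let $y$ be a sensitive neighbor of $x\in U$ that is not counted in $\ell(x)$. Then $\sigma(y)>\sigma(x)$, so $y\in U$ and $x$ is counted in $\ell(y)$. Hence $\sum_{x\in U}(\sigma(x)-\ell(x))\leq\sum_{y\in U}\ell(y)$, and
\[
\sum_{x\in U}\sigma(x)\leq2\sum_{x\in U}\ell(x)\leq\frac12\sum_{x\in U}\sigma(x)+2\sum_{x\in U\cap R}\sigma(x).
\]
This proves (1).

For (2), let $B'=\{y\in B_t:\sigma(y)<2t\}$. Every $x\in R_t\setminus B_t$ has $\ell(x)\geq t/4$. By Lemma~\ref{lem:local}, its sensitive neighbors in $B'$ therefore have total weight at least $t/8$. On the other hand, the sensitive neighbors of a vertex of $B'$ have total weight less than $2t$. Counting the sensitive edges between the two sets gives $\frac t8\,|R_t\setminus B_t|\leq2t\,|B'|$, so $|R_t\setminus B_t|\leq16\,|B_t|$.
\end{proof}

\begin{prop}[{\sf Tails of the sensitivity}]\label{prop:stail}
For all integers $k\geq1$ and all $t>0$,
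\[
\E\bigl[\bs\,\one_{\bs\geq t}\bigr]\leq544\left(\frac{6000\,S(k)}k\right)^{k+1}\E\bigl[\bd\min(1,\bd/t)^k\bigr].
\]
\end{prop}
\begin{proof}
Put $t_j=2^jt$ for $j\geq0$. By Lemma~\ref{lem:peaks} and then Lemma~\ref{lem:unstable},
\[
\E\bigl[\bs\,\one_{\bs\geq t}\bigr]\leq4\sum_{j\geq0}2t_j\,\frac{|R_{t_j}|}{m^n}
\leq136\left(\frac{6000\,S(k)}k\right)^{k+1}\E\Bigl[\sum_{j\geq0}t_j\min(1,\bd/t_j)^{k+1}\Bigr].
\]
It suffices to show that the last sum is at most $4\bd\min(1,\bd/t)^k$. If $\bd\leq t$, then it equals $\bd\sum_j(\bd/t_j)^k\leq2\bd(\bd/t)^k$. If $\bd>t$, then the terms with $t_j<\bd$ and those with $t_j\geq\bd$ form two geometric series, each of sum at most $2\bd$.
\end{proof}

\converse*
\begin{proof}
The function $\Phi(u)=u^p$ is convex and satisfies $\Phi(2u)\leq2^k\Phi(u)$. By Proposition~\ref{prop:stail} and Lemma~\ref{lem:integrate},
\[
\E\bs^p\leq544\,(1+2^k)\left(\frac{6000\,S(k)}k\right)^{k+1}\E\bd^p.
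\]
Since $S(k)\leq2k^2$, the factor $544\,(1+2^k)\cdot6000\,S(k)/k$ is at most exponential in $k$, and can be absorbed into $C^k$.
\end{proof}

Three classical examples show that, already on the Boolean cube, little can be changed in our statements.

\begin{prop}\label{prop:tight}
Let $m=2$.
\begin{enumerate}
\item For every $p\geq6$ there is a nonconstant function with $\E\bs^p\geq\bigl(\tfrac14\,p^{\log_62}\bigr)^p\,\E\bd^p$.
\item For every $0<p<1$, the ratio $\E\bs^p/\E\bd^p$ is unbounded.
\item Let $\Phi\geq0$ be nondecreasing, and suppose that $\E\Phi(\bs)\leq A\,\E\Phi(\bd)$ for all Boolean functions. Then $\Phi(2u)\leq(4A)^4\Phi(u)$ for all $u\geq10$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), choose the integer $h$ with $6^h\leq p<6^{h+1}$. Kushilevitz (see~\cite{NW95}) constructed a Boolean function of $n=6^h$ variables with sensitivity $n$ and degree $3^h$. It satisfies $\E\bs^p\geq2^{-n}n^p\geq(n/2)^p$ and $\E\bd^p\leq3^{hp}$. The ratio is at least $(2^{h-1})^p$, and $2^{h+1}>p^{\log_62}$.

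For (2), let $n=2^r-1$ and let $f$ equal $-1$ exactly on the Hamming code. Every vertex has a sensitive neighbor, so $\E\bs^p\geq1$. However, $\Pr[\bd\neq0]$ is the variance of $f$, which is at most $\frac4{n+1}$. So $\E\bd^p\leq\frac{4n^p}{n+1}$, which tends to $0$.

For (3), take three blocks of $b$ variables, and let $f$ equal $-1$ exactly when the three block sums agree modulo $2$. Then $\bd\leq2b$ always, and $\bs=3b$ with probability $\frac14$. Hence $\Phi(3b)\leq4A\,\Phi(2b)$. For $u\geq10$ and $b=\lfloor u/2\rfloor$ we have $3b\geq1.2\,u$, so $\Phi(1.2\,u)\leq4A\,\Phi(u)$. Apply this four times and use $1.2^4>2$.
\end{proof}

\section{Upper bounding degree by sensitivity}\label{sec:forward}

For the other direction we apply Huang's theorem~\cite{H19} to the random cube: a Boolean function of degree $K$ has a point of local sensitivity at least $\sqrt K$. We also need to bound $\nu_\tau$ from above. The random walk changes the value of $f$ at rate $\sigma(y)$ while it sits at $y$, and $\nu_\tau(x)$ is at most the expected number of changes up to time $\tau$. That is,
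\begin{equation}\label{eq:walk}
\nu_\tau(x)\leq\int_0^\tau\E\,\sigma(x+Y_u)\,du.
\end{equation}
This is the argument by which Gopalan, Nisan, Servedio, Talwar, and Wigderson~\cite{GNSTW16} show that functions of low sensitivity are noise stable at every point.

\begin{prop}[{\sf Tails of the degree}]\label{prop:dtail}
For all integers $k\geq1$ and all $t>0$,
\[
\E\bigl[\bd\,\one_{\bd\geq t}\bigr]\leq64^{(k+1)^2}\,\E\bigl[\bs\min(1,\bs/t)^k\bigr].
\]
\end{prop}
\begin{proof}
Write $M=\E[\bs\min(1,\bs/t)^k]$. Let $K=(k+1)^2$ and $\tau=1/t$, and let $F$ be the restriction of $f$ to the random $(K,\tau)$-cube. Put $h=\Delta_{y_1}\cdots\Delta_{y_K}f$, so that $\deg(F)=K$ if and only if $h(x)\neq0$.

We have $w_\tau(d)\geq1$ for $d\geq t$, and $|\Delta_gh|\leq2^{K+1}$. So~\eqref{eq:diff2} gives
\[
\E\bigl[\bd\,\one_{\bd\geq t}\bigr]\leq4^K\cdot\frac2m\sum_{g\in\Gamma}\Pr[h(x+g)\neq h(x)].
\]
If $h(x+g)\neq h(x)$, then one of these two values is nonzero. By the symmetry $(x,g)\mapsto(x+g,-g)$ we may assume, at the cost of a factor $2$, that it is $h(x)$. Moreover, $h(x+g)\neq h(x)$ forces $f(x_z+g)\neq f(x_z)$ for some $z\subseteq[K]$. Summing over $g$, we obtain
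\begin{equation}\label{eq:full}
\E\bigl[\bd\,\one_{\bd\geq t}\bigr]\leq2\cdot4^K\sum_{z\subseteq[K]}\E\bigl[\sigma(x_z)\,\one_{\deg(F)=K}\bigr]
\leq2\cdot8^K\bigl(M+t\Pr[\deg(F)=K]\bigr),
\end{equation}
where the second inequality separates the cases $\sigma(x_z)\geq t$ and $\sigma(x_z)<t$.

If $\deg(F)=K$, then by Huang's theorem some $z$ has $s_z(F)\geq k+1$. For fixed $z$, the neighbors of $z$ correspond to the vertices $x_z\pm y_j$, with signs determined by $z$. The vectors $\pm y_j$ are independent steps of length $\tau$, and they are independent of $x_z$. Therefore
\begin{equation}\label{eq:star}
\Pr[\deg(F)=K]\leq2^K\binom K{k+1}\,\E\bigl[\nu_\tau(x)^{k+1}\bigr]\leq4^K\,\E\bigl[\nu_\tau(x)^{k+1}\bigr].
\end{equation}

Finally, split $\sigma=\sigma_1+\sigma_2$ with $\sigma_1=\sigma\one_{\sigma<t}$, and let $\alpha_i(x)=\int_0^\tau\E\,\sigma_i(x+Y_u)\,du$. By~\eqref{eq:walk} we have $\nu_\tau\leq\min(1,\alpha_1+\alpha_2)$. Considering which of $\alpha_1,\alpha_2$ is larger, we get $\nu_\tau^{k+1}\leq(2\alpha_1)^{k+1}+2\alpha_2$. Each $\alpha_i$ is an average of translates of $\sigma_i/t$, so by Jensen's inequality
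\[
t\,\E\bigl[\nu_\tau(x)^{k+1}\bigr]\leq2^{k+1}\,\E\bigl[t^{-k}\sigma_1(x)^{k+1}+\sigma_2(x)\bigr]=2^{k+1}M.
\]
Together with~\eqref{eq:full} and~\eqref{eq:star}, this gives the statement with the constant $2\cdot8^K(1+4^K2^{k+1})\leq2^{5K+k+3}\leq64^K$.
\end{proof}

\convexfunctions*
\begin{proof}
Recall that $\E\bs=\E\bd$. Apply Lemma~\ref{lem:integrate} once with Proposition~\ref{prop:stail} and once with Proposition~\ref{prop:dtail}.
\end{proof}

As in~\cite{AFGK25}, the size of the range plays no role. Let $B$ be any finite set, let $f\colon\ZZ_m^n\to B$, and let $f_b$ be the indicator function of $f^{-1}(b)$. Define $\bs$ as before, and let $\bd=|a|$, where $a$ is now drawn with probability $\sum_{b\in B}|\hat f_b(a)|^2$.

\begin{obs}
Theorems~\ref{thm:converse} and~\ref{thm:convex} hold for all functions $f\colon\ZZ_m^n\to B$, with their constants multiplied by $2^k$.
\end{obs}
\begin{proof}
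Choose independent uniform signs $\epsilon_b$ and let $f_\epsilon=\sum_b\epsilon_bf_b$. On the one hand, $\E_\epsilon|\hat f_\epsilon(a)|^2=\sum_b|\hat f_b(a)|^2$. On the other hand, $s_x(f_\epsilon)$ is at most $s_x(f)$ and has mean $s_x(f)/2$, so
\[
2^{-k}\,\Phi\bigl(\tfrac2m s_x(f)\bigr)\leq\E_\epsilon\,\Phi\bigl(\tfrac2m s_x(f_\epsilon)\bigr)\leq\Phi\bigl(\tfrac2m s_x(f)\bigr).
\]
Apply the theorems to $f_\epsilon$ and average over $\epsilon$.
\end{proof}

\section{Questions}\label{sec:last}

We have not determined the best constants, in either direction.
\begin{itemize}
\item Let $a'_k$ be the least constant with $\E\bs^k\leq a'_k\,\E\bd^k$ on the Boolean cube. By Theorem~\ref{thm:converse} and Proposition~\ref{prop:tight}, the order of $(a'_k)^{1/k}$ is at least $k^{\log_62}\approx k^{0.387}$ and at most $S(k)/k$. Any improvement of the bound of Nisan and Szegedy lowers the upper end. This alone cannot close the gap, since Kushilevitz's function gives $S(k)/k=\Omega(k^{0.63})$. What is the true exponent?
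\item The constant in Proposition~\ref{prop:dtail} is $2^{O(k^2)}$, whereas $k^{O(k)}$ suffices for the $k$-th moment on the Boolean cube~\cite{LTZ18}. Does Proposition~\ref{prop:dtail} hold with the constant $k^{O(k)}$ on all Hamming graphs?
\end{itemize}

\end{document}
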